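\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title[The Mahler measure of the Rudin-Shapiro polynomials]{Sharp bounds and local asymptotics for the Mahler measure of the Rudin-Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the Rudin-Shapiro polynomial of degree $N-1$, where $N=2^n$. We prove that its Mahler measure is at least $\sqrt{N/2}$, with equality only for $n=1$. On every arc of length $L/N$, however short, the Mahler measure is at least $\sqrt N\min\{1,L\}/47$, which is sharp up to the constant. For $L\ge1$ it equals $\sqrt{2N/e}\,(1+O(L^{-\eta}))$ with an absolute $\eta>0$. Thus Saffari's asymptotic formula holds, with a power saving, on all arcs with $L\to\infty$, and this range cannot be enlarged. We also show that $P_n$ has $N/2+O(N^{1-\eta})$ zeros in the open unit disk and no zero on the unit circle other than $-1$. These results answer four questions of Erd\'elyi.
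\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $S$ and real numbers $\alpha<\beta$, put
\[
M_0(S,[\alpha,\beta]):=\exp\left(\frac1{\beta-\alpha}\int_\alpha^\beta\log|S(e^{it})|\,dt\right),
\]
\[
M_q(S,[\alpha,\beta]):=\left(\frac1{\beta-\alpha}\int_\alpha^\beta|S(e^{it})|^q\,dt\right)^{1/q},\qquad q>0 .
\]
The first quantity is the Mahler measure of $S$ on the arc $\{e^{it}:\alpha\le t\le\beta\}$. We omit the interval when it is $[0,2\pi]$. If $S(z)=c\prod(z-z_j)$, then Jensen's formula gives $M_0(S)=|c|\prod\max\{1,|z_j|\}$.

A Littlewood polynomial, that is, one with coefficients $\pm1$, of degree $N-1$ has Mahler measure at most $\sqrt N$. Littlewood polynomials of modulus comparable to $\sqrt N$ on the whole unit circle were constructed in \cite{BBMST}, and ultraflat ones are announced in \cite{OA}. The classical explicit family with modulus $O(\sqrt N)$ is that of Golay \cite{Go}, Shapiro \cite{Sh} and Rudin \cite{Ru}. It is given by $P_0:=Q_0:=1$ and
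\[
P_{n+1}(z):=P_n(z)+z^{2^n}Q_n(z),\qquad Q_{n+1}(z):=P_n(z)-z^{2^n}Q_n(z).
\]
Throughout the paper $N:=2^n$. We use the standard identities
\begin{gather}
|P_n(z)|^2+|Q_n(z)|^2=2N,\qquad |z|=1,\tag{1.1}\\
Q_n(z)=(-1)^nz^{N-1}P_n(-1/z),\tag{1.2}
\end{gather}
and the fact that $P_n(-1)=0$ for odd $n$; see \cite{BLM} and \cite[Chapter 4]{Bo}. By (1.2), $|Q_n(z)|=|P_n(-z)|$ on the unit circle.

Erd\'elyi \cite{E1} proved that $M_0(P_n)\ge c_1\sqrt N$, with $c_1=e^{-227}$. He also proved that $M_0(P_n,[\alpha,\beta])\ge c_2\sqrt N$ when $\beta-\alpha\ge(\log N)^{3/2}N^{-1/2}\ge32\pi/N$. He asked whether $\beta-\alpha\ge32\pi/N$ is enough. In \cite{E4} he obtained this range for $M_q$ with $q>0$, and restated the case $q=0$ as Problem 5.4.

Following the moment computations of Littlewood \cite{Li} and of Doche and Habsieger \cite{DH}, Rodgers \cite{Ro} proved Saffari's conjecture that $|P_n|^2/(2N)$ becomes uniformly distributed in $[0,1]$. From this Erd\'elyi \cite{E2} deduced that $M_0(P_n)\sim\sqrt{2N/e}$, and in \cite{E3} that $P_n$ has $o(N)$ zeros on the unit circle. These three results concern the whole circle and have no error term.

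In this paper we find the best constant $c_1$, remove the restriction on the length of the arc, and prove the asymptotic formula on short arcs with a power saving. We take from \cite{Ro} the description of $(P_n,Q_n)$ by a lacunary product of unitary matrices, and the use of a transfer operator in each irreducible representation. Rodgers showed that each such operator has spectral radius less than $1$. We need a bound uniform in the representation. The principle that non-integrability yields such bounds for compact group extensions of expanding maps is due to Dolgopyat \cite{Do}; see also Arnoldi \cite{Ar} for $SU(2)$. We give a direct argument with explicit constants, and no theorem of these three papers is used.

\section{Main Theorems}

Our first theorem gives the optimal constant in \cite[Theorem 2.1]{E1}.

\begin{theorem}\label{t1}
For every $n\ge0$,
\[
M_0(P_n)=M_0(Q_n)\ge\sqrt{N/2},
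\]
and equality holds if and only if $n=1$.
\end{theorem}

In the rest of the paper $0<\beta-\alpha\le2\pi$, and
\[
I:=[\alpha,\beta],\qquad L:=N(\beta-\alpha),\qquad \eta:=10^{-6}.
\]
Lebesgue measure is denoted by $m$, and all implied constants are absolute. The next theorem answers Problem 5.4 of \cite{E4}, and it covers arcs of every length.

\begin{theorem}\label{t2}
For every $n\ge0$ and every $I$,
\[
M_0(P_n,I)\ge\frac1{47}\sqrt N\,\min\{1,L\}.
\]
If $n$ is odd and $I$ is centered at $\pi$, then $M_0(P_n,I)\le\sqrt{2N}\min\{1,L\}$.
\end{theorem}

\begin{theorem}\label{t3}
For every $n\ge0$ and every $I$ with $L\ge1$,
\[
M_0(P_n,I)=\sqrt{2N/e}\,\bigl(1+O(L^{-\eta})\bigr).
\]
In particular $M_0(P_n)=\sqrt{2N/e}+O(N^{1/2-\eta})$. On the other hand, whenever $1\le\lambda\le2\pi N-1$, there is an $I$ with $\lambda\le L\le\lambda+1$ and
\[
\left|\log\frac{M_0(P_n,I)}{\sqrt{2N/e}}\right|\ge\frac1{100\lambda}.
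\]
\end{theorem}

So the asymptotic formula holds uniformly in the position of the arc exactly when $L\to\infty$, and the worst error lies between two powers of $L$. We do not determine the best exponent, and our value of $\eta$ is presumably far from it. Theorem \ref{t3} rests on a local and quantitative form of Rodgers's theorem on Saffari's conjecture.

\begin{theorem}\label{t4}
For $n\ge0$, $L\ge1$ and $0\le x\le1$,
\[
\frac{m(\{t\in I:|P_n(e^{it})|^2\le2Nx\})}{\beta-\alpha}=x+O(L^{-2\eta}).
\]
Consequently $M_q(P_n,I)^q=(2N)^{q/2}\bigl(2/(q+2)+O(L^{-2\eta})\bigr)$ for all $q>0$.
\end{theorem}

By (1.2), the last three theorems hold for $Q_n$ with $I$ shifted by $\pi$. The zeros of $P_n$ and $Q_n$ are treated in Section 5.

\section{Lemmas}

Let $K:=\mathbb R/2\pi\mathbb Z$, and write $\av f$ for the mean of $f$ over $K$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. With $P_n$ and $Q_n$ evaluated at $e^{it}$, define $u_n(t):=(X_n(t),Y_n(t),Z_n(t))\in\mathbb R^3$ by
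\[
X_n+iY_n:=\frac{\overline{P_n}Q_n}{N},\qquad Z_n:=\frac{|P_n|^2-|Q_n|^2}{2N}.
\]
By (1.1), $u_n$ is a curve on the unit sphere $S^2$. We drop the index $n$ from the coordinates when it is fixed. Put
\[
\rho:=\sqrt{X^2+Y^2}=|P_nQ_n|/N,\qquad\varphi:=\arcsin\rho .
\]
Thus $\varphi$ is the spherical distance from $u_n$ to the nearer of the poles $\pm e_3$, and
\begin{equation}
|P_n|^2=N(1+Z)\ge N\rho^2/2.\tag{3.1}
\end{equation}
Let $R(s)$ be the rotation with
\[
R(s)e_1=(0,-\sin s,\cos s),\quad R(s)e_2=(0,-\cos s,-\sin s),\quad R(s)e_3=e_1 .
\]
Let $A_0$ be the identity and $A_k(t):=R(2^{k-1}t)\cdots R(2t)R(t)$. For a given $n$, put
\[
\nu_j(t):=A_{j-1}(2^{n-j+1}t)e_1,\quad 1\le j\le n,\qquad b_n(t):=\sum_{j=1}^n2^{-j}\nu_j(t).
\]

\begin{lemma}\label{l1}
We have $u_n(t)=A_n(t)e_1$, and $A_n'(t)x=Nb_n(t)\times A_n(t)x$ for $x\in\mathbb R^3$. The $\nu_j$ are unit vectors with $\nu_1=e_1$ and $\nu_j\cdot\nu_{j+1}=0$. Moreover,
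\[
\av{Z_n}=0,\qquad\av{Z_n^2}=\tfrac13\bigl(1-(-1/2)^n\bigr).
\]
\end{lemma}

\begin{proof}
Let $W:=e^{iNt}(X_n+iY_n)$. The recursion for $P_n$ and $Q_n$ gives
\[
u_{n+1}=(Z_n,-\operatorname{Im}W,\operatorname{Re}W)=R(Nt)u_n,
\]
and $u_0=e_1$. The formula for $A_n'$ follows from the product rule and the identity $R'(s)x=e_1\times R(s)x$. Orthogonality follows from $e_1\cdot R(s)e_1=0$. Finally, $W$ has only positive frequencies. Hence $\av{Z_{n+1}}=0$ and $\av{Z_{n+1}^2}=\av{|W|^2}/2=(1-\av{Z_n^2})/2$, while $Z_0=0$.
\end{proof}

The formula for $\av{Z_n^2}$ is Littlewood's evaluation \cite{Li} of $M_4(P_n)$. The next lemma is the key to Theorems \ref{t1} and \ref{t2}. It shows that the curve $u_n$ cannot linger near a pole.

\begin{lemma}\label{l2}
We have $|u_n'|\le0.746N$. If $\varphi(t)\le3/4$, then $Y'(t)\ne0$. If $\rho(t)\le1/7$, then $|Y'(t)|\ge0.272N$.
\end{lemma}

\begin{proof}
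Group the terms of $b_n$ in orthogonal pairs. This gives
\[
|b_n|\le\frac{\sqrt5}4\sum_{k\ge0}4^{-k}=\frac{\sqrt5}3<0.746,\qquad\Bigl|\sum_{j\ge3}2^{-j}\nu_j\Bigr|\le\frac{\sqrt5}{12}.
\]
The first claim follows. For $n=0$ we have $\rho=1$ and there is nothing more to prove. Let $n\ge1$. By Lemma \ref{l1}, $-Y'=Nb_n\cdot(Z,0,-X)$. Now $\nu_1=e_1$, the vector $\nu_2$ (if present) is orthogonal to $e_1$, $|Z|=\cos\varphi$ and $|X|\le\sin\varphi$. Therefore
\[
\frac{|Y'|}N\ge\frac{\cos\varphi}2-\frac{\sin\varphi}4-\frac{\sqrt5}{12}.
\]
The right-hand side decreases with $\varphi$. It exceeds $0.009$ at $\varphi=3/4$, and it exceeds $0.272$ at $\sin\varphi=1/7$.
\end{proof}

We call a component of $\{t\in\mathbb R:\varphi(t)<3/4\}$ a \emph{passage}. By Lemma \ref{l2}, $Y$ is strictly monotone on each passage. Since $Y$ and $\varphi$ are periodic, each passage is a bounded interval with $\varphi=3/4$ at both endpoints. Note also that $\varphi$ and $\rho$ are Lipschitz with constant $0.746N$, and that $|Y|\le\rho$.

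\begin{lemma}\label{l3}
For every $I$ and every $y>0$,
\[
\frac{m(\{t\in I:\rho(t)\le y\})}{\beta-\alpha}\le\frac{12y}{\min\{1,L\}}.
\]
\end{lemma}

\begin{proof}
We may assume that $y\le1/7$. Two points with $\rho\le1/7$ in different passages are at distance at least
\[
2\bigl(3/4-\arcsin(1/7)\bigr)/(0.746N)>1.6/N .
\]
So the set in question meets at most $1+L/1.6$ passages. On this set $|Y|\le y$ and $|Y'|\ge0.272N$, so each passage contributes at most $2y/(0.272N)$ to its measure. It remains to note that $(2/0.272)(1+1/1.6)<12$.
\end{proof}

\begin{lemma}\label{l4}
We have $\av{-\log\rho^2}\le4\av{Z^2}$.
\end{lemma}

\begin{proof}
Let $h(y):=-2\log y-4(1-y^2)$. We must show that $\av{h(\rho)}\le0$. The function $h$ is convex, $h(0+)=\infty$, $h(1)=0$, and $h(1/7)=\log49-192/49<0$. Hence there is a $y_0<1/7$ such that $h$ is positive and decreasing on $(0,y_0)$, and $h\le0$ on $[y_0,1]$. Using $h(y_0)=0$, we find
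\[
H:=\int_0^{y_0}h(y)\,dy=2y_0-\tfrac83y_0^3<\tfrac27 .
\]
For $0\le\theta\le3/4$ we have $\sin\theta\ge\theta(1-\theta^2/6)\ge\theta e^{-\theta^2/5}$. Thus
\begin{align*}
\int_0^{3/4}h(\sin\theta)\,d\theta&\le\int_0^{3/4}\bigl(-2\log\theta+\tfrac25\theta^2-4\cos^2\theta\bigr)\,d\theta\\
&=\tfrac32\log\tfrac43+\tfrac9{160}-\sin\tfrac32=-0.509\ldots<-\tfrac12 .
\end{align*}
Put $\varphi_0:=\arcsin y_0$. The integral of $h(\sin\theta)$ over $[0,\varphi_0]$ is at least $H$, so
\begin{equation}
\int_{\varphi_0}^{3/4}|h(\sin\theta)|\,d\theta\ge H+\tfrac12.\tag{3.2}
\end{equation}

Outside the passages that meet $\{\rho<y_0\}$ we have $h(\rho)\le0$. It therefore suffices to prove that $\int_Jh(\rho)\,dt\le0$ for each passage $J$ that meets this set. Where $\rho<y_0$ we have $h(\rho)\le h(|Y|)$ and $|Y'|\ge0.272N$. Since $Y$ is monotone on $J$,
\[
\int_{J\cap\{\rho<y_0\}}h(\rho)\,dt\le\frac{2H}{0.272N}.
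\]
On $J$ the function $\varphi$ falls from $3/4$ to $\varphi_0$ and later rises back to $3/4$, at speed at most $0.746N$. By (3.2),
\[
\int_{J\cap\{\rho\ge y_0\}}h(\rho)\,dt\le-\frac{2H+1}{0.746N}.
\]
The sum of the two bounds is negative, because $(0.746/0.272-1)H<\frac74\cdot\frac27=\frac12$.
\end{proof}

The remaining lemmas concern equidistribution. The first of them supplies the non-integrability.

\begin{lemma}\label{l5}
Let $s\in K$, $c\in\mathbb C$ and $w\in\mathbb C^3$. Then
\[
\frac1{64}\sum_{t\in K,\ 64t=s}|c+b_6(t)\cdot w|^2\ge4^{-5}|w|^2 .
\]
\end{lemma}

\begin{proof}
By separating real and imaginary parts we may assume that $c$ and $w$ are real. Choose $t$ uniformly at random among the $64$ points. Put $t_j:=2^{6-j}t\in K$ and $a_j:=w\cdot\nu_j(t)$, so that $\nu_{j+1}=R(t_1)\cdots R(t_j)e_1$. Given $t_{j-1}$, the point $t_j$ takes two equally likely values, which differ by $\pi$. Since $R(\tau+\pi)e_1=-R(\tau)e_1$, the variables $a_2,\dots,a_6$ are martingale differences, while $a_1$ is constant. Hence
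\begin{equation}
\mathbb E\,(c+b_6\cdot w)^2\ge4^{-5}\,\mathbb E\,(64a_2^2+16a_3^2+4a_4^2).\tag{3.3}
\end{equation}

Let $B:=R(t_1)R(t_2)$ and $y:=w\cdot Be_2$. As $Be_1=\nu_3$ and $Be_3=\nu_2$, we have
\[
|w|^2=a_2^2+a_3^2+y^2,\qquad a_4=a_2\cos t_3-y\sin t_3 .
\]
Fix $t_1$. This fixes $a_2$, and $t_3$ takes four values $\tau+k\pi/2$. The corresponding values of $y$ are $(-1)^ky_*$ for some $y_*$. So the four values of $a_4$ are $\pm(a_2\cos\tau-y_*\sin\tau)$ and $\pm(y_*\cos\tau-a_2\sin\tau)$. It follows that
\[
\mathbb E(a_4^2\mid t_1)=\tfrac12(a_2^2+y_*^2-2a_2y_*\sin2\tau)\ge\tfrac12(|y_*|-|a_2|)^2 .
\]
Therefore $y^2\le2a_2^2+2(|y_*|-|a_2|)^2\le2a_2^2+4\,\mathbb E(a_4^2\mid t_1)$. Taking expectations gives $|w|^2\le\mathbb E(3a_2^2+a_3^2+4a_4^2)$, and the lemma follows from (3.3).
\end{proof}

Let $\mu$ be normalized surface measure on $S^2$. Let $\nabla$ and $\Delta$ be the spherical gradient and Laplacian. Let $V_\ell$ be the space of complex spherical harmonics of degree $\ell$. It is rotation invariant, it has dimension $2\ell+1$, and $\Delta=-\ell(\ell+1)$ on it. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(K\times S^2)$, taken with respect to the product probability measure.

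The operator $(Ug)(t,x):=g(2t,R(t)x)$ is an isometry of this space, and
\begin{equation}
\begin{split}
(U^kg)(t,x)&=g(2^kt,A_k(t)x),\\
(U^{*k}f)(s,x)&=2^{-k}\sum_{2^kt=s}f(t,A_k(t)^{-1}x).
\end{split}\tag{3.4}
\end{equation}
Let $E_{\ell,d}$ be the space of functions $\sum_{|j|\le d}e^{ijt}v_j(x)$ with $v_j\in V_\ell$. An element $v$ of $V_\ell$ is a polynomial of degree $\ell$, so $v(R(t)^{\pm1}x)$ belongs to $E_{\ell,\ell}$. Consequently
\begin{equation}
UE_{\ell,d}\subset E_{\ell,2d+\ell},\qquad U^*E_{\ell,d}\subset E_{\ell,\lfloor(d+\ell)/2\rfloor}.\tag{3.5}
\end{equation}
In particular $U^*$ maps $E_{\ell,\ell}$ into itself.

\begin{lemma}\label{l6}
For all $\ell\ge1$, $k\ge0$ and $f\in E_{\ell,\ell}$, we have $\|U^{*k}f\|\le2\cdot2^{-20\eta k}\|f\|$.
\end{lemma}

\begin{proof}
Put $g:=U^{*6}f$ and $G:=U^6g$. Then $\|G\|=\|g\|$, and $G\in E_{\ell,127\ell}$ by (3.5). Write $s=64t$ and $y=A_6(t)x$. By Lemma \ref{l1},
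\[
\partial_tG(t,x)=64\bigl(\partial_sg(s,y)+b_6(t)\cdot(y\times\nabla g(s,y))\bigr).
\]
To compute $\|\partial_tG\|^2$, change the variable $x$ to $y$, and average first over the $64$ points $t$ with a given $s$. Since $|y\times\nabla g|=|\nabla g|$, Lemma \ref{l5} gives
\[
\|\partial_tG\|^2\ge64^2\,4^{-5}\|\nabla g\|^2=4\ell(\ell+1)\|g\|^2\ge4\ell^2\|G\|^2 .
\]
Let $G_0$ be the orthogonal projection of $G$ onto $E_{\ell,\ell}$. By Parseval's formula,
\[
\|\partial_tG\|^2\le\ell^2\|G_0\|^2+127^2\ell^2\bigl(\|G\|^2-\|G_0\|^2\bigr).
\]
The two inequalities give $\|G_0\|\le\vartheta\|G\|$, where
\[
\vartheta^2:=\frac{127^2-4}{127^2-1}=1-\frac1{5376}.
\]
Hence $\|g\|^2=(f,G)=(f,G_0)\le\vartheta\|f\|\,\|g\|$, that is, $\|U^{*6}f\|\le\vartheta\|f\|$. Now iterate, using $\|U^*\|\le1$ and $\vartheta<2^{-120\eta}$.
\end{proof}

\begin{lemma}\label{l7}
Let $0\le k\le n$. Let $\chi\ge0$ be a trigonometric polynomial of degree less than $2^k$ with $\av\chi=1$. Let $\Psi$ be smooth on $K\times S^2$, and put $\Psi_0(s):=\int\Psi(s,x)\,d\mu(x)$. Then
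\[
\Bigl|\bigl\langle\chi(t)\bigl(\Psi(Nt,u_n(t))-\Psi_0(Nt)\bigr)\bigr\rangle\Bigr|\le2\cdot2^{-20\eta(n-k)}\|\Delta\Psi\| .
\]
\end{lemma}

\begin{proof}
Expand $\Psi=\sum_{\ell\ge0}\Psi_\ell$ with $\Psi_\ell(s,\cdot)\in V_\ell$. The series converges uniformly. Let $\ell\ge1$, and let $r_\ell\in V_\ell$ represent evaluation at $e_1$ on $V_\ell$. Its norm in $L^2(\mu)$ is $\sqrt{2\ell+1}$. Put $f(t,x):=\chi(t)r_\ell(x)$. By Lemma \ref{l1} and (3.4),
\[
\av{\chi(t)\Psi_\ell(Nt,u_n(t))}=(U^n\Psi_\ell,f)=(\Psi_\ell,U^{*n}f).
\]
Since $\chi$ has degree less than $2^k$, (3.5) shows that $U^{*k}f\in E_{\ell,\ell}$. For the same reason $2^{-k}\sum_{2^kt=s}\chi(t)=1$ for every $s$. As $\chi\ge0$, (3.4) and the triangle inequality give $\|U^{*k}f\|\le\sqrt{2\ell+1}$. By Lemma \ref{l6},
\[
|(\Psi_\ell,U^{*n}f)|\le2\cdot2^{-20\eta(n-k)}\frac{\sqrt{2\ell+1}}{\ell(\ell+1)}\|\Delta\Psi_\ell\| .
\]
Sum over $\ell\ge1$, using the Cauchy-Schwarz inequality and
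\[
\sum_{\ell\ge1}\frac{2\ell+1}{\ell^2(\ell+1)^2}=1.\qedhere
\]
\end{proof}

\section{Proof of Theorems 2.1--2.4}

\begin{proof}[Proof of Theorem \ref{t1}]
By (1.2), $M_0(P_n)=M_0(Q_n)$. Hence Lemma \ref{l4} gives
\[
M_0(P_n)^2=M_0(P_nQ_n)=N\exp\av{\log\rho}\ge N\exp\bigl(-2\av{Z_n^2}\bigr).
\]
If $n\notin\{1,3\}$, then $2\av{Z_n^2}\le11/16<\log2$ by Lemma \ref{l1}, so $M_0(P_n)^2>N/2$. For $n=1$ we have $M_0(1+z)=1=\sqrt{N/2}$.

For $n=3$ we have
\[
P_3(z)=(1+z)\bigl(1+z^2(1-z+z^2)^2\bigr)=(1+z)f(z)\overline{f(\bar z)},
\]
where $f(z):=1-iz+iz^2-iz^3=\prod_{j=1}^3(1-\gamma_jz)$. By Newton's identities, the sums $\sum\gamma_j^k$ for $k=1,2,3,4$ are $i$, $-1-2i$, $3+2i$ and $-5+4i$. The numbers $x_j:=\max\{1,|\gamma_j|^4\}$ are at least $1$, so
\[
M_0(f)^4=x_1x_2x_3\ge x_1+x_2+x_3-2\ge\sqrt{41}-2>4 .
\]
Thus $M_0(P_3)=M_0(f)^2>2=\sqrt{N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
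Put $A:=12/\min\{1,L\}$. By Lemma \ref{l3},
\[
\frac1{\beta-\alpha}\int_I\log\frac1\rho\,dt\le\int_0^1\min\{1,Ay\}\frac{dy}y=1+\log A .
\]
By (3.1), $M_0(P_n,I)\ge\sqrt{N/2}/(eA)$. The lower bound follows since $12e\sqrt2<47$.

If $n$ is odd, then $P_n(-1)=0$. So (1.1) and Bernstein's inequality give $|P_n(e^{it})|\le\sqrt{2N}\min\{1,N|t-\pi|\}$. This proves the upper bound.
\end{proof}

In the next two proofs we write
\[
\xi(t):=\frac{|P_n(e^{it})|^2}{2N}=\frac{1+Z(t)}2,\qquad F(x):=\frac{m(\{t\in I:\xi(t)\le x\})}{\beta-\alpha}.
\]

\begin{proof}[Proof of Theorem \ref{t4}]
Let $k$ be the least nonnegative integer with $2^k\ge N/\sqrt L$. Since $1\le L\le2\pi N$, we have $k\le n$ and $2^{k-n}\le3/\sqrt L$. Let $\chi_0$ be the indicator of $I$ on $K$, multiplied by $2\pi/(\beta-\alpha)$. Let $\chi$ be its convolution with the Fej\'er kernel $\Phi$ of degree $2^k-1$. Then $\chi\ge0$ and $\av\chi=1$. For $|s|\le\pi$ we have
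\[
\av{|\chi_0(\cdot-s)-\chi_0|}\le2\Bigl(\frac{|s|}{\beta-\alpha}\Bigr)^{1/2},\qquad\Phi(s)\le\min\Bigl\{2^k,\frac{\pi^2}{2^ks^2}\Bigr\}.
\]
Therefore
\[
\av{|\chi-\chi_0|}=O\bigl((2^k(\beta-\alpha))^{-1/2}\bigr)=O(L^{-1/4}).
\]

Let $\varepsilon:=L^{-2\eta}$. Choose smooth functions $\psi_\pm$ on $\mathbb R$, with $j$-th derivatives $O(\varepsilon^{-j})$ for $j=1,2$, such that
\[
\mathbf 1_{(-\infty,x-\varepsilon]}\le\psi_-\le\mathbf 1_{(-\infty,x]}\le\psi_+\le\mathbf 1_{(-\infty,x+\varepsilon]} .
\]
Apply Lemma \ref{l7} to $\Psi(s,y):=\psi_\pm((1+y_3)/2)$. Under $\mu$ the variable $(1+y_3)/2$ is uniform on $[0,1]$, so $\Psi_0=x+O(\varepsilon)$. Also $\|\Delta\Psi\|=O(\varepsilon^{-2})$. Hence
\[
\av{\chi_0\psi_\pm(\xi)}=x+O\bigl(\varepsilon+L^{-1/4}+\varepsilon^{-2}L^{-10\eta}\bigr)=x+O(L^{-2\eta}).
\]
Since $F(x)$ lies between these two means, the first assertion follows. The second follows from it, because the mean of $\xi^{q/2}$ over $I$ is $1-\int_0^1F(x)\,d(x^{q/2})$.
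\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The mean of $\log\xi$ over $I$ is $-\int_0^1F(x)\,dx/x$. Hence
\[
2\log\frac{M_0(P_n,I)}{\sqrt{2N/e}}=\int_0^1\frac{x-F(x)}x\,dx .
\]
By (3.1) and Lemma \ref{l3}, $F(x)\le24\sqrt x$. Put $\varepsilon:=L^{-2\eta}$. We use this bound for $x\le\varepsilon^2$, and Theorem \ref{t4} for $x>\varepsilon^2$. The integral is then $O(\varepsilon+\varepsilon\log(1/\varepsilon))=O(L^{-\eta})$, which proves the asymptotic formula.

For the last assertion put $g:=1+\log\xi$. Since $\av Z=0$, there is a $t_0$ with $Z(t_0)=0$. On $J:=[t_0-1/(5N),\,t_0+1/(5N)]$ we have $Z\ge-0.15$ by Lemma \ref{l2}. So $g\ge1+\log0.425>0.14$ on $J$, and $\int_Jg\,dt\ge0.056/N$. Let $I_1$ be an interval of length $\lambda/N$ adjacent to $J$, and let $I_2:=I_1\cup J$. For one of these two intervals, call it $I$, we have $|\int_Ig\,dt|\ge0.028/N$. Its length is at most $1.4\lambda/N$, so
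\[
\left|\log\frac{M_0(P_n,I)}{\sqrt{2N/e}}\right|=\frac1{2(\beta-\alpha)}\left|\int_Ig\,dt\right|\ge\frac1{100\lambda}.\qedhere
\]
\end{proof}

\section{The Zeros of the Rudin-Shapiro Polynomials}

By Jensen's formula, the Mahler measure of $P_n$ is determined by its zeros outside the unit circle, and it is natural to ask how many there are. The two theorems below answer Problems 5.1, 5.2 and 5.3 of \cite{E4}, which were first posed in \cite{E3}. Brillhart, Lomont and Morton \cite{BLM} showed that no root of unity other than $\pm1$ is a zero of $P_n$ or $Q_n$. The first theorem extends this to the whole circle.

\begin{theorem}\label{t5}
If $n$ is even, then $P_n$ and $Q_n$ have no zeros on the unit circle. If $n$ is odd, then the only such zero of $P_n$ is $-1$, the only such zero of $Q_n$ is $1$, and both are simple.
\end{theorem}

\begin{proof}
By (1.2) it suffices to treat $P_n$. Evaluate all polynomials at a point $\zeta$ with $|\zeta|=1$, and put $w:=\zeta^{2^j}$. Two steps of the recursion give
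\begin{equation}
\begin{pmatrix}P_{j+2}\\Q_{j+2}\end{pmatrix}=2T_j\begin{pmatrix}P_j\\Q_j\end{pmatrix},\qquad
T_j:=\frac12\begin{pmatrix}1+w^2&w(1-w^2)\\1-w^2&w(1+w^2)\end{pmatrix},\tag{5.1}
\end{equation}
and $\det T_j=w^3$. If $\zeta=\pm1$, then $P_{j+2}(\zeta)=2P_j(\zeta)$, so $P_n(\zeta)=0$ exactly when $\zeta=-1$ and $n$ is odd. This zero is simple, since $Y'\ne0$ there by Lemma \ref{l2}.

Suppose now that $P_n(\zeta)=0$ and $\zeta\ne\pm1$. Then $n\ge1$ and $\zeta$ is an algebraic unit. Let $v$ be an extension of the $2$-adic valuation to $\mathbb Q(\zeta)$, with $v(2)=1$. By (1.1), $Q_n(\zeta)Q_n(1/\zeta)=2^{n+1}$. Replacing $\zeta$ by the zero $\bar\zeta=1/\zeta$ if necessary, we may assume that $v(Q_n(\zeta))\ge(n+1)/2$. Put
\[
a:=v(1-\zeta),\qquad\lambda_j:=\min\{v(P_j(\zeta)),v(Q_j(\zeta))\}.
\]
Since $2P_j=P_{j+1}+Q_{j+1}$ and $2wQ_j=P_{j+1}-Q_{j+1}$, we have $\lambda_j\ge\lambda_{j+1}-1$. Thus
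\begin{equation}
\lambda_n\ge(n+1)/2,\qquad\lambda_{n-1}\ge(n-1)/2.\tag{5.2}
\end{equation}
Modulo $2$ we have $P_j(z)\equiv Q_j(z)\equiv(1-z)^{2^j-1}$ and $1-z^{2^j}\equiv(1-z)^{2^j}$. This has two consequences.
\begin{enumerate}
\item[(i)] If $(2^j-1)a<1$, then $\lambda_j=(2^j-1)a$.
\item[(ii)] If $2^{j+1}a\ge1$, then $T_j$ has $v$-integral entries and unit determinant, so $\lambda_{j+2}=\lambda_j+1$.
\end{enumerate}
By (i) and (5.2), $2^na\ge1$. So there is a least $k\ge0$ with $2^{k+1}a\ge1$, and $k\le n-1$. Descend by (ii) from whichever of $n$ and $n-1$ has the parity of $k$. By (5.2) we get $\lambda_k\ge k/2$, and even $\lambda_k\ge(k+1)/2$ if $n-k$ is even. If $k\ge1$, then $2^ka<1$, and (i) gives $\lambda_k<1-2^{-k}\le k/2$, which is impossible. Hence $k=0$ and $a\ge1/2$. Since $\lambda_0=0$, the number $n$ is odd.

From $a\ge1/2$ we get $a':=v(1+\zeta)\ge1/2$ and $v(1+\zeta^2)\ge1$. Both $a$ and $a'$ are finite. For $j\ge1$ the number $1-w^2$ is divisible by $1-\zeta^4$, so
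\[
v\bigl((1-w^2)/2\bigr)\ge a+a'>|a-a'| .
\]
Thus the diagonal entries of $T_j$ are $v$-units, and the other two entries have valuation greater than $|a-a'|$. Starting from $P_1=1+\zeta$ and $Q_1=1-\zeta$, induction with (5.1) gives
\[
v(P_j(\zeta))=a'+(j-1)/2,\qquad v(Q_j(\zeta))=a+(j-1)/2
\]
for all odd $j$. For $j=n$ this contradicts $P_n(\zeta)=0$.
\end{proof}

\begin{theorem}\label{t6}
Each of $P_n$ and $Q_n$ has $N/2+O(N^{1-\eta})$ zeros in the open unit disk, counted with multiplicity.
\end{theorem}

\begin{proof}
Let $n_-$ and $n_+$ be the numbers of zeros of $P_n$ inside and outside the unit circle. By Theorem \ref{t5}, $n_-+n_+\in\{N-1,N-2\}$. By (1.2), $Q_n$ has $n_+$ zeros inside the circle, and as many on it as $P_n$. The mean of $\operatorname{Re}(z/(z-c))$ over the circle is $1$, $1/2$ or $0$ according as $|c|<1$, $|c|=1$ or $|c|>1$. Hence $n_+-n_-=\av\omega$, where
\[
\omega:=\operatorname{Re}\Bigl(\frac{zQ_n'}{Q_n}-\frac{zP_n'}{P_n}\Bigr)=\frac d{dt}\arg(X+iY),\qquad z=e^{it},\quad\rho\ne0 .
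\]
Put $\varepsilon:=N^{-\eta}$. We must show that $\av\omega=O(N\varepsilon)$, and we may assume that $2\varepsilon\le1/7$. Let $\kappa$ be smooth and nonincreasing, equal to $1$ on $[0,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$, with $j$-th derivative $O(\varepsilon^{-j})$ for $j=1,2$.

We first estimate $\av{\kappa(\rho)\omega}$. For $y\le2\varepsilon$, the function $Y$ is strictly monotone on each component of $\{\rho<y\}$. Apart from at most one point, such a component consists of at most two intervals, on each of which $X+iY$ stays in an open half-plane. So the integral of $\omega$ over the component has modulus at most $2\pi$. The number of components in $K$ is at most the number $p(y)$ of solutions of $\rho(t)=y$ in $K$. Since $\kappa(\rho)=\int_\varepsilon^{2\varepsilon}\mathbf 1_{\{\rho<y\}}|\kappa'(y)|\,dy$, we obtain
\[
|\av{\kappa(\rho)\omega}|\le\int_\varepsilon^{2\varepsilon}p(y)|\kappa'(y)|\,dy=O\Bigl(\frac1\varepsilon\int_{\{t\in K:\,\rho\le2\varepsilon\}}|\rho'|\,dt\Bigr).
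\]
If $\rho\le2\varepsilon$, then $\min\{|P_n|^2,|Q_n|^2\}\le4N\varepsilon^2$. By Theorem \ref{t4} this happens on a set of measure $O(\varepsilon^2)$. As $|\rho'|\le N$, we get $\av{\kappa(\rho)\omega}=O(N\varepsilon)$.

Next, Lemma \ref{l1} and the formula $\omega=(XY'-YX')/\rho^2$ give
\[
(1-\kappa(\rho))\,\omega=Nb_n\cdot G(u_n),
\]
where
\[
G(x):=\Bigl(1-\kappa\bigl(\sqrt{x_1^2+x_2^2}\,\bigr)\Bigr)\Bigl(\frac{-x_1x_3}{x_1^2+x_2^2},\ \frac{-x_2x_3}{x_1^2+x_2^2},\ 1\Bigr).
\]
The function $G$ is smooth on $S^2$, with $G=O(\varepsilon^{-1})$ and $\Delta G=O(\varepsilon^{-3})$. By symmetry, $\int G\,d\mu$ is a multiple of $e_3$. Let $r:=\lfloor n/2\rfloor$ and $s:=2^{n-r}t$. Then
\[
b_n(t)=b_r(s)+O(2^{-r}),\qquad u_n(t)=A_r(s)u_{n-r}(t).
\]
Apply Lemma \ref{l7} with $n-r$ in place of $n$, with $k=0$ and $\chi=1$, to the function $\Psi(s,x):=b_r(s)\cdot G(A_r(s)x)$. Here $\|\Delta\Psi\|=O(\varepsilon^{-3})$. Also $\av{\Psi_0}=0$, since $\av{b_r\cdot e_3}=\sum_{j=1}^r2^{-j}\av{Z_{j-1}}=0$. Therefore
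\[
\av{b_n\cdot G(u_n)}=O\bigl(2^{-r}\varepsilon^{-1}+N^{-10\eta}\varepsilon^{-3}\bigr)=O(\varepsilon).
\]
Together with the previous estimate this gives $n_+-n_-=O(N^{1-\eta})$.
\end{proof}

\end{document}
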